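\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\csp}{\operatorname{CSP}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\free}{\operatorname{free}}
\newcommand{\dl}{\mathrel{\text{:--}}}
\newcommand{\imply}[2]{\textbf{(#1)$\rightarrow$(#2)}}

\title{A Short Proof of the Characterization of Bounded Path Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dalmau proved that seven conditions on a constraint satisfaction problem are equivalent. They involve linear Datalog, Krom SNP, infinitary logics with restricted conjunction, pebble-relation games and obstructions of bounded pathwidth. We give a short, self-contained proof that keeps both width parameters exact. It is a cycle of four elementary lemmas. It needs neither the auxiliary kinds of winning strategy of the original proof nor the preservation theorem of Feder and Vardi on which that proof depends.
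\end{abstract}

\maketitle

\section{Introduction}

For a finite relational structure $\bB$, the constraint satisfaction problem $\csp(\bB)$ asks whether a given structure has a homomorphism to $\bB$. Feder and Vardi~\cite{FV98} found that for many tractable problems of this form the negative instances are recognized by a Datalog program. If the program is \emph{linear}, meaning that each rule uses at most one derived fact, then the problem lies in NL.

As an illustration, let $\bB$ have universe $\{0,1\}$, with $E$ the usual order $\le$, $S=\{1\}$ and $F=\{0\}$. A structure fails to map to $\bB$ exactly when it has a directed $E$-path from $S$ to $F$. This is detected by the linear program
\[
Z(x)\dl S(x),\qquad Z(y)\dl Z(x),E(x,y),\qquad G\dl Z(x),F(x).
\]
Here both the computations and the obstructions have the shape of a path. Dalmau~\cite[Theorem~5]{Dal05} showed that these two features always go together, and gave five further equivalent conditions in terms of logic and games. Structures satisfying them are said to have bounded path duality; see~\cite{BKL08} for a survey.

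The proof in~\cite{Dal05} is long. It begins with two theorems relating the game, the logics and pathwidth. It then expresses the game in SNP by way of four further kinds of winning strategy (strict, complete, supercomplete and relational). Finally, to handle non-monotone sentences, it invokes the theorem of Feder and Vardi~\cite{FV03} that negation and inequality can be removed from Datalog programs preserved under homomorphisms. It also needs the assertion that their proof respects linearity and both width parameters. We know of no other proof of the whole statement. Later work such as~\cite{Egri,Kazda} quotes it. Montacute and Shah~\cite{MS24} give a categorical treatment of the part concerning games, logic and pathwidth, with one parameter.

Our aim is to prove the whole theorem from the definitions. The seven conditions fall into four groups, and we prove one lemma for each arrow of the cycle
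\[
\text{obstructions}\;\to\;\text{logics}\;\to\;\text{game}\;\to\;\text{Datalog and SNP}\;\to\;\text{obstructions}.
\]
With this arrangement we never have to extract a formula or an obstruction from the game. The remaining savings come from two observations. First, a winning strategy can be read off directly from any model of the canonical linear program in which the goal is false (Lemma~\ref{le:canonical}). Second, negation need not be eliminated. If a linear derivation is unfolded into a path of \emph{induced} substructures, each step still sees the same equalities and the same true and false atoms. The same derivation therefore works in the unfolded structure (Lemma~\ref{le:unfold}). This one argument covers Datalog programs and non-monotone sentences alike.

The ingredients have a history. Lemmas~\ref{le:query} and~\ref{le:game} are condensed versions of two implications in~\cite[Theorem~1]{Dal05}, and the induction hypothesis in Lemma~\ref{le:game} is Dalmau's. Lemma~\ref{le:query} goes back to Chandra and Merlin~\cite{CM77} and, for treewidth, to Kolaitis and Vardi~\cite{KV00}; see also~\cite{BD}. Canonical programs are due to Feder and Vardi~\cite{FV98}. Their linear version appears, for instance, in~\cite{Egri}, and the sentence of~\cite[Theorem~3]{Dal05} is closely related. Derivations of positive linear programs are unfolded in~\cite[Theorem~4]{Dal05} and in~\cite{Egri}, and the comonad of~\cite{MS24} is built from similar structures. That unravelling can preserve negated atoms is familiar from modal and guarded logic~\cite{ABN98}, where it yields preservation theorems~\cite{AR}. What we contribute is the short route through these ideas. None of the cited results is used in the proofs.

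\section{Basic Definitions}

We fix a finite relational vocabulary $\tau$, integers $0\le j\le k$, and a set of variables $V=\{v_1,\dots,v_k\}$. Symbols of arity $0$ are allowed. Structures are finite and have non-empty universes; Remark~\ref{re:empty} deals with the empty structure. The universe of $\bA$ is $A$. For $S\subseteq A$, possibly empty, $\bA_{|S}$ is the substructure induced on $S$. An \emph{assignment} in $\bA$ is a map $\alpha:V\to A$. Maps act on tuples coordinatewise.

A \emph{homomorphism} from $\bA$ to $\bD$ is a map $h:A\to D$ with $h(R^{\bA})\subseteq R^{\bD}$ for all $R\in\tau$. The set of these maps is $\hom(\bA,\bD)$, and we write $\bA\to\bD$ if there is one. We put $\csp(\bB)=\{\bA:\bA\to\bB\}$. A set $\cO$ of structures is an \emph{obstruction set} of $\csp(\bB)$ if, for every $\bA$, we have $\bA\not\to\bB$ iff $\bP\to\bA$ for some $\bP\in\cO$.

For $S\subseteq A$, let $\Delta_{\bA}(S)$ be the set of atoms $R(\bar a)$ such that $\bar a\in R^{\bA}$ has all its entries in $S$. We regard the elements of $S$ as variables. Thus a map $h:S\to D$ satisfies $\Delta_{\bA}(S)$ in $\bD$ iff $h\in\hom(\bA_{|S},\bD)$.

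\section{Infinitary Logic and Pathwidth}

A conjunction, finite or infinite, is \emph{$j$-restricted} if each of its members is quantifier-free or a sentence, with at most one exception, and the exception has at most $j$ free variables. The logic $M^{j,k}$ consists of the formulas with variables in $V$ that are built from atoms by existential quantification, arbitrary disjunction and $j$-restricted conjunction. In its fragment $N^{j,k}$ all conjunctions are finite. Our proofs work whether or not equality atoms are allowed in these logics.

\begin{definition}
A structure $\bP$ has \emph{pathwidth at most $(j,k)$} if there are sets $X_1,\dots,X_n\subseteq P$, called \emph{bags}, such that:
\begin{enumerate}
\item[(a)] each tuple in a relation of $\bP$ has all its entries in one bag;
\item[(b)] $X_s\cap X_t\subseteq X_u$ whenever $s\le u\le t$;
\item[(c)] $|X_t|\le k$ for $t\le n$, and $|X_t\cap X_{t+1}|\le j$ for $t<n$.
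\end{enumerate}
As in~\cite{Dal05}, an element that occurs in no tuple need not lie in a bag.
\end{definition}

\begin{lemma}\label{le:query}
If $\bP$ has pathwidth at most $(j,k)$, then there is an equality-free sentence $\varphi_{\bP}$ of $N^{j,k}$ such that, for every $\bA$, $\bA\models\varphi_{\bP}$ iff $\bP\to\bA$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n$ be the bags and put $X_0=X_{n+1}=\emptyset$. Let $\varphi_{n+1}$ be the empty conjunction, and for $t=n,\dots,1$ let
\[
\varphi_t=\exists (X_t\setminus X_{t-1})\ \bigwedge\bigl(\Delta_{\bP}(X_t)\cup\{\varphi_{t+1}\}\bigr).
\]
By downward induction, the free variables of $\varphi_t$ lie in $X_{t-1}\cap X_t$. So $\varphi_1$ is a sentence and all its conjunctions are $j$-restricted. By (b), each element of a bag is quantified exactly once, so all quantifiers can be moved to the front. By (a), the resulting sentence holds in $\bA$ iff $\bP\to\bA$; elements in no bag can be mapped anywhere.

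It remains to rename the variables. For $t=1,\dots,n$, give the elements of $X_t\setminus X_{t-1}$ names in $V$ so that the at most $k$ elements of $X_t$ have distinct names. No variable is captured, because the variables bound at step $t$ and those free in their scope all lie in $X_t$.
\end{proof}

\section{Pebble-Relation Games}

A \emph{relation} with domain $I$ and range $D$ is a set $T$ of maps from $I$ to $D$. For $J\subseteq I$ we put $T_{|J}=\{h_{|J}:h\in T\}$. In the $(j,k)$-pebble-relation game, or $(j,k)$-PR game, the Spoiler shrinks or enlarges a small set of elements and the Duplicator maintains a relation on that set. We need only the formal definition of a win, taken from~\cite{Dal05}.

\begin{definition}
A \emph{winning strategy} for the Duplicator in the $(j,k)$-PR game on $\bA$ and $\bD$ is a non-empty family $\cH$ of relations such that:
\begin{enumerate}
\item[(a)] each $T\in\cH$ is a non-empty subset of $\hom(\bA_{|I},\bD)$ for some $I\subseteq A$ with $|I|\le k$;
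\item[(b)] if $T\in\cH$ and $J\subseteq\dom T$, then $T_{|J}\in\cH$;
\item[(c)] if $T\in\cH$ has domain $I$ with $|I|\le j$, and $I\subseteq S\subseteq A$ with $|S|\le k$, then some $T'\in\cH$ has domain $S$ and satisfies $T'_{|I}\subseteq T$.
\end{enumerate}
\end{definition}

By (a) and (b), $\cH$ contains $\{\lambda\}$, where $\lambda$ is the empty map.

\begin{lemma}\label{le:game}
If the Duplicator has a winning strategy $\cH$ in the $(j,k)$-PR game on $\bA$ and $\bD$, then every sentence of $M^{j,k}$ true in $\bA$ is true in $\bD$.
\end{lemma}

\begin{proof}
Say that $T\in\cH$ \emph{forces} $(\varphi,\alpha)$ if $\dom T\subseteq\alpha(\free\varphi)$ and $\bD\models\varphi[h\circ\alpha]$ for every map $h:A\to D$ that extends a member of $T$. We show by induction on $\varphi$ that if $\bA\models\varphi[\alpha]$, then some $T$ forces $(\varphi,\alpha)$. For a sentence, $T$ must be $\{\lambda\}$, and this says that $\bD\models\varphi$.

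\emph{Conjunctions and atoms.} We treat an atom as a conjunction with one member. If there is an exceptional member $\psi$, let $T_0$ force $(\psi,\alpha)$. Otherwise let $T_0=\{\lambda\}$. Since $|\dom T_0|\le j$, condition (c) gives $T\in\cH$ with domain $\alpha(\free\varphi)$ whose members extend members of $T_0$. Let $h$ extend a member of $T$. Under $h\circ\alpha$, the formula $\psi$ holds in $\bD$ by the choice of $T_0$. The quantifier-free members hold because they are positive and $h$ is a homomorphism on $\dom T$. The other members are sentences and hold by induction.

\emph{Disjunctions.} A relation forcing a true disjunct forces the disjunction.

\emph{Quantifiers.} Let $\varphi=\exists v\,\psi$. Choose $\alpha'$, equal to $\alpha$ except possibly at $v$, with $\bA\models\psi[\alpha']$. Let $T'$ force $(\psi,\alpha')$, and put $I=\dom T'\cap\alpha(\free\varphi)$. We claim that $T'_{|I}$ forces $(\varphi,\alpha)$. If $h$ extends a member of $T'_{|I}$, then it agrees on $I$ with some $g\in T'$. Let $h'$ be $g$ on $\dom T'$ and $h$ elsewhere. Then $\psi$, and hence $\varphi$, holds in $\bD$ under $h'\circ\alpha'$. This assignment agrees with $h\circ\alpha$ on $\free\varphi$.
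\end{proof}

\section{Datalog Programs}

A \emph{Datalog program} is a finite set of rules $t_0\dl t_1,\dots,t_m$, where $m\ge0$ and the $t_i$ are relational atoms. The symbols in the heads $t_0$ are the \emph{IDBs}. They lie outside $\tau$, and all other symbols lie in $\tau$. One IDB is the \emph{goal}. The program \emph{accepts} $\bA$ if the goal is non-empty in the least expansion of $\bA$ in which every rule holds under every assignment. It is a \emph{linear $(j,k)$-Datalog} program if each rule has at most one IDB atom in its body, at most $j$ variables in its head, and at most $k$ variables altogether. We may take these variables from $V$. We identify a rule with the clause $t_0\vee\neg t_1\vee\dots\vee\neg t_m$.

A sentence of \emph{$j$-adic $k$-ary restricted Krom SNP} has the form
\[
\exists Z_1\dots\exists Z_l\ \forall v_1\dots\forall v_k\ \bigwedge\Gamma .
\]
Here the $Z_i$ are relation variables of arity at most $j$, and $\Gamma$ is a finite set of clauses. Each clause has at most one positive and at most one negative literal involving the $Z_i$. The sentence is \emph{monotone} if symbols of $\tau$ occur only in negative literals. Equality may occur, with either sign, only when we say \emph{with equalities}.

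\begin{lemma}\label{le:canonical}
For every $\bB$ there are a linear $(j,k)$-Datalog program $Q$ and a sentence $\Phi$ of $j$-adic $k$-ary restricted Krom monotone SNP such that, for every $\bA$:
\begin{enumerate}
\item[(i)] $\bA\models\Phi$ iff $Q$ does not accept $\bA$;
\item[(ii)] if $\bA\to\bB$, then $\bA\models\Phi$;
\item[(iii)] if $\bA\models\Phi$, then the Duplicator has a winning strategy in the $(j,k)$-PR game on $\bA$ and $\bB$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $r\le j$ and each $U\subseteq B^r$, take an $r$-ary IDB $Z_U$. Let $\bB^+$ expand $\bB$ by interpreting $Z_U$ as $U$. Let $Q$ consist of all linear rules with variables in $V$ that hold in $\bB^+$. Regarding bodies as sets, there are finitely many. The goal $G$ is the IDB of the empty $0$-ary relation. Let
\[
\Phi=\exists (Z_U)_U\ \forall v_1\dots\forall v_k\ \Bigl(\neg G\wedge\bigwedge Q\Bigr).
\]
Then (i) is immediate. For (ii), take $h\in\hom(\bA,\bB)$ and interpret each $Z_U$ in $A$ as $h^{-1}(U)$. Then $G$ is false. If the body of a rule holds under $\alpha$, it holds in $\bB^+$ under $h\circ\alpha$. So does the head, which therefore holds under $\alpha$.

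For (iii), let $\bA^+$ be an expansion of $\bA$ witnessing $\Phi$. For a relation $T$ and a tuple $\bar a$ over its domain, write $T[\bar a]=\{h(\bar a):h\in T\}$. Let $\cH$ consist of all $T\subseteq\hom(\bA_{|I},\bB)$, with $I\subseteq A$ and $|I|\le k$, such that
\[
\bA^+\models Z_{T[\bar a]}(\bar a)\quad\text{for every tuple $\bar a$ over $I$ of length at most $j$.}
\]
This family is closed under restrictions. Its members are non-empty, since for $T=\emptyset$ the condition on the empty tuple says that $G$ holds.

To check (c), let $T\in\cH$ have domain $I$, listed as a tuple $\bar b$ of length at most $j$. Let $I\subseteq S\subseteq A$ with $|S|\le k$, and put
\[
T'=\{h\in\hom(\bA_{|S},\bB):h_{|I}\in T\}.
\]
For a tuple $\bar a$ over $S$ of length at most $j$, consider the rule
\[
Z_{T'[\bar a]}(\bar a)\dl Z_{T[\bar b]}(\bar b),\ \Delta_{\bA}(S),
\]
where the elements of $S$ are named by distinct variables of $V$. The maps $S\to B$ that satisfy its body in $\bB^+$ are the members of $T'$, and these satisfy its head. So the rule is in $Q$. Its body is true in $\bA^+$, and hence so is its head. Thus $T'\in\cH$.

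The same argument, with $S=\emptyset$ and the atom $Z_{T[\bar b]}(\bar b)$ left out, shows that $\hom(\bA_{|\emptyset},\bB)\in\cH$. So $\cH$ is non-empty.
\end{proof}

The last lemma treats programs and sentences together. Let $\sigma$ be a vocabulary disjoint from $\tau$. A \emph{linear system} is a set $\Gamma$ of clauses over $\tau\cup\sigma\cup\{=\}$, with variables in $V$, such that each clause has at most one positive and at most one negative $\sigma$-literal, and the positive one contains at most $j$ variables. Nothing is required of the other literals. We say that $\Gamma$ \emph{refutes} $\bA$ if no expansion of $\bA$ satisfies all the clauses under all assignments.

\begin{lemma}\label{le:unfold}
If a linear system $\Gamma$ refutes $\bA$, then it refutes some $\bP$ of pathwidth at most $(j,k)$ with $\bP\to\bA$.
\end{lemma}

\begin{proof}
A \emph{derivation} in a structure is a sequence $(\gamma_1,\alpha_1),\dots,(\gamma_n,\alpha_n)$ of clauses of $\Gamma$ and assignments, with $n\ge1$, such that:
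\begin{enumerate}
\item[(i)] the literals of $\gamma_t$ over $\tau\cup\{=\}$ are all false under $\alpha_t$;
\item[(ii)] $\gamma_1$ has no negative $\sigma$-literal;
\item[(iii)] for $t<n$, the clause $\gamma_t$ has a $\sigma$-literal $Z(\bar x)$ and $\gamma_{t+1}$ has a literal $\neg Z(\bar y)$ with $\alpha_t(\bar x)=\alpha_{t+1}(\bar y)$.
\end{enumerate}
If $\gamma_n$ has a positive $\sigma$-literal $Z(\bar x)$, the sequence \emph{derives} the fact $Z(\alpha_n(\bar x))$. Otherwise it is a \emph{refutation}.

A structure is refuted by $\Gamma$ iff it has a refutation. Indeed, in an expansion satisfying $\Gamma$ every derived fact holds, by induction on $n$, and a refutation would end in a false clause. Conversely, if there is no refutation, interpret $\sigma$ by the derived facts. If a clause $\gamma$ were false under $\alpha$, then $(\gamma,\alpha)$ would start or prolong a derivation. That derivation would either be a refutation or derive the positive $\sigma$-literal of $\gamma$ under $\alpha$, a contradiction in both cases.

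Now fix a refutation in $\bA$. Put $S_t=\alpha_t(V)$. For $t<n$, let $I_t$ be the set of entries of the tuple in (iii), so that $I_t\subseteq S_t\cap S_{t+1}$ and $|I_t|\le j$. Take $n$ disjoint copies of the set $A$, write $a^t$ for the $t$-th copy of $a$, and identify $a^t$ with $a^{t+1}$ whenever $a\in I_t$. Let $P$ be the resulting set. For $s<t$ we have
\begin{equation}\tag{$*$}
a^s=b^t\quad\text{iff}\quad a=b\ \text{ and }\ a\in I_s\cap\dots\cap I_{t-1}.
\end{equation}
Define $\bP$ by letting $R^{\bP}$ consist of the tuples $\bar a^{\,t}$ such that $1\le t\le n$ and $\bar a\in R^{\bA}$ has all its entries in $S_t$. The map $a^t\mapsto a$ is a homomorphism from $\bP$ to $\bA$.

The bags $X_t=\{a^t:a\in S_t\}$ have size at most $k$, and each tuple of $\bP$ lies in one of them. By $(*)$, an element of $X_s\cap X_t$ lies in every bag in between, and $X_t\cap X_{t+1}$ is a copy of $I_t$. So $\bP$ has pathwidth at most $(j,k)$.

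Finally, $a\mapsto a^t$ is an \emph{isomorphism} from $\bA_{|S_t}$ to $\bP_{|X_t}$. It is a homomorphism by the definition of $\bP$, and its inverse is a restriction of the homomorphism $\bP\to\bA$. Hence the assignments $v\mapsto\alpha_t(v)^t$ satisfy (i) in $\bP$, whatever the signs of the literals. They satisfy (iii) because $a^t=a^{t+1}$ for $a\in I_t$. With the same clauses, they form a refutation in $\bP$.
\end{proof}

The four lemmas now give the main result of~\cite{Dal05}.

\begin{theorem}\label{th:main}
Let $0\le j\le k$, let $\bB$ be a $\tau$-structure, and let $\cC$ be the complement of $\csp(\bB)$. The following are equivalent:
\begin{enumerate}
\item A sentence of $M^{j,k}$ defines $\cC$.
\item A sentence of $N^{j,k}$ defines $\cC$.
\item A linear $(j,k)$-Datalog program accepts exactly the members of $\cC$.
\item Whenever $\bA\in\cC$ and the Duplicator has a winning strategy in the $(j,k)$-PR game on $\bA$ and $\bD$, also $\bD\in\cC$.
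\item $\csp(\bB)$ has an obstruction set whose members have pathwidth at most $(j,k)$.
\item A sentence of $j$-adic $k$-ary restricted Krom SNP with equalities defines $\csp(\bB)$.
\item A sentence of $j$-adic $k$-ary restricted Krom monotone SNP defines $\csp(\bB)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications \imply{2}{1} and \imply{7}{6} are trivial.

\imply{5}{2} If $\cO$ is the obstruction set, then $\bigvee_{\bP\in\cO}\varphi_{\bP}$ defines $\cC$, by Lemma~\ref{le:query}.

\imply{1}{4} Apply Lemma~\ref{le:game} to the sentence defining $\cC$.

\imply{4}{3} and \imply{4}{7} Take $Q$ and $\Phi$ from Lemma~\ref{le:canonical}. Every member of $\csp(\bB)$ satisfies $\Phi$. If $\bA\models\Phi$, then the Duplicator wins on $\bA$ and $\bB$; as $\bB\notin\cC$, condition (4) gives $\bA\notin\cC$. So $\Phi$ defines $\csp(\bB)$, and $Q$ accepts exactly the members of $\cC$.

\imply{3}{5} and \imply{6}{5} In both cases some linear system refutes exactly the members of $\cC$. For (6), take the clauses of the sentence. For (3), take the rules, together with a clause $\neg G(\bar x)$ for each head $G(\bar x)$ whose symbol is the goal. These extra clauses hold in the least expansion iff its goal is empty, and every expansion satisfying the rules contains the least one.

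Let $\cO$ consist of the members of $\cC$ of pathwidth at most $(j,k)$, up to isomorphism. By Lemma~\ref{le:unfold}, each $\bA\in\cC$ receives a homomorphism from a member of $\cO$. No $\bA\in\csp(\bB)$ does, since $\bP\to\bA\to\bB$ implies $\bP\notin\cC$.
\end{proof}

Condition (4) was used only with $\bD=\bB$, so that special case is equivalent to the other conditions as well.

\begin{remark}\label{re:empty}
In~\cite{Dal05} the empty structure $\bE$ is also admitted, and is taken to map to every structure, as it does when $\tau$ has no $0$-ary symbols. For such $\tau$ and non-empty $\bB$, admitting $\bE$ as an input changes nothing. Each condition then implies its version for non-empty structures. Conversely, suppose those versions hold. The objects constructed above treat $\bE$ correctly: $\Phi$ holds in $\bE$, the program $Q$ does not accept it, no obstruction $\bP$ maps to it, and each $\varphi_{\bP}$ fails in it because $\bP$ has a tuple. Condition (4) persists because a winning strategy on $\bA$ and $\bE$ is also one on $\bA$ and $\bB$.

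The assumption that $\bB$ is non-empty cannot be dropped. For $\bB=\bE$, the class $\cC$ of non-empty structures is definable in $M^{0,1}$, but no $(0,1)$-Datalog program distinguishes $\bE$ from a single point with no tuples.
\end{remark}

\section{Open Problems}

Dalmau~\cite{Dal05} asked whether the conditions of Theorem~\ref{th:main} hold, for some $j$ and $k$, whenever $\csp(\bB)$ is in NL. As far as we know, this remains open; see~\cite{Egri} for partial results. Linear Datalog with negated input atoms captures NL once a built-in successor relation is added. Lemma~\ref{le:unfold} copes with the negations. It does not cope with the successor, since the unfolding of a successor relation need not be a successor relation.

\end{document}
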